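\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\shadow}{shadow}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\bt}{\partial\mathcal{T}}
\newcommand{\lines}{\mathcal{L}}
\newcommand{\decomp}{\mathbf{D}}
\newcommand{\thin}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Line Patterns and Thin Cuts in Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen and Macura proved that a line pattern in a free group is rigid
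exactly when its decomposition space has no cut pairs. We give a short,
self-contained proof that uses neither Whitehead graphs nor cube
complexes. The rigid model space is obtained by counting minimum cuts in
the boundary of the group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank at least two, and let $\tree$ be
its Cayley tree with respect to a free basis. Every nontrivial element of
$F$ translates along an axis in $\tree$. The \emph{line pattern}
generated by finitely many nontrivial elements is the set $\lines$ of
axes of their conjugates. The quasi-isometries of $F$ that coarsely
permute these lines, taken up to bounded distance, form a group
$\QI(F,\lines)$.

\begin{question}
For which line patterns can $\QI(F,\lines)$ be realized as a group of
isometries?
\end{question}

The question is modeled on a theorem of Schwartz \cite{Sch97}: a
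quasi-isometry of $\mathbb{H}^n$, $n\geq 3$, that preserves a symmetric
pattern of geodesics is a bounded distance from an isometry. For a free
group, the model space has to be chosen to suit the pattern. Following
Cashen and Macura \cite{CM11}, call $\lines$ \emph{rigid} if there are a
metric space $X$, a quasi-isometry $\phi\colon F\to X$, and an isometric
action $\rho$ of $\QI(F,\lines)$ on $X$ such that $\rho(\psi)\circ\phi$
is a bounded distance from $\phi\circ\psi$ for each $\psi$. The bound may
depend on $\psi$.

They answered the question in terms of the \emph{decomposition space}
$\decomp$, which is obtained from $\bt$ by identifying the two endpoints
of each line, and which was first studied by Otal \cite{Ota92}. Our
purpose is to give a simpler proof of their theorem.

\begin{maintheorem}[Cashen--Macura]
For a line pattern $\lines$ in a free group $F$ of finite rank at least
two, the following conditions are equivalent:
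\begin{enumerate}
\item $\lines$ is rigid.
\item $\decomp$ has no cut pairs.
\end{enumerate}
\end{maintheorem}

\begin{remark}
As in \cite{CM11}, condition (2) means that $\decomp\setminus S$ is
connected for every set $S$ of at most two points, including
$S=\emptyset$.
\end{remark}

The proof passes through two more conditions. A \emph{cut} is a nonempty,
proper, clopen subset of $\bt$, and its \emph{size} is the number of
lines joining it to its complement. A cut is \emph{thin} if it has least
size among the cuts that separate some pair of points. A \emph{periodic
separation} is, roughly, a partition of $\bt$ that no line crosses and
that is invariant under a nontrivial element of $F$; see
Definition~\ref{def:periodic}. The conditions are:
\begin{enumerate}
\item[(3)] There is no periodic separation.
\item[(4)] There are only finitely many $F$--orbits of thin cuts.
\end{enumerate}
In Section~\ref{sec:cuts} we prove $(2)\Leftrightarrow(3)$ and
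$(3)\Rightarrow(4)$. In Section~\ref{sec:rigidity} we prove
$(1)\Rightarrow(3)$ and $(4)\Rightarrow(1)$. The space $X$ can be taken
to be a locally finite graph on which $F$ acts properly and cocompactly.
Beyond elementary facts about trees, we use only the stability of
quasi-geodesics and the extension of quasi-isometries to the boundary.

The original proof chooses a basis by Whitehead's Algorithm and develops
generalized Whitehead graphs to describe the finite cut sets of
$\decomp$. It then singles out the ``indecomposable'' cut sets, shows that
the edges of the tree give such cut sets \cite[Theorem~4.24]{CM11}, and
adapts Sageev's cubing construction. Hagen and Touikan \cite{HT19} later
collapsed the resulting cube complex to a tree. Their argument starts
from the theorem of \cite{CM11}, and we know of no other proof of it.

Three changes shorten the argument. First, any two boundary points are
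separated by a thin cut, simply because a minimum exists. So there is no
need to show that any particular cut is thin, and no need for a special
basis. Second, a parity count (Lemma~\ref{lem:repeat}) replaces the study
of connectivity in Whitehead graphs, and it serves both directions of the
theorem. Third, counting thin cuts already gives a suitable metric, so no
complex has to be built.

Several ideas come from earlier work. From \cite{CM11} we take the
pigeonhole principle along a geodesic as a source of periodicity
(Lemma~4.12 there; see also Barrett \cite{Bar18}), the division of a cut
with a long core along a single line (Lemma~4.23), the shear
(Section~5.1), and majority voting by triples (Section~5.2). Thin cuts in
graphs are due to Dicks and Dunwoody \cite{DD89}. We use the form of the
definition given by Diekert and Weiss, as presented in \cite{Dun13}.
Condition (4) is an analogue of the finiteness of tight cuts in graphs
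\cite{TW93}. Our metric is a wall metric in the sense of Haglund and
Paulin \cite{HP98}.

The theorem is an ingredient in the quasi-isometric rigidity of graphs of
free groups \cite{SW22}. In such applications one compares two patterns,
and Theorem~\ref{thm:rigidity} is stated in that generality.

\section{Preliminaries}

\subsection{Free Groups and Trees}

Let $n\geq2$ be the rank of $F$. Identify $F$ with the vertex set of
$\tree$, and write $*$ for the identity vertex and $d$ for the distance.
The boundary $\bt$ is a Cantor set.

For distinct vertices $v$ and $w$, let $\shadow^v(w)$ be the set of
$\xi\in\bt$ such that the ray from $v$ to $\xi$ passes through $w$. This
set depends only on the last oriented edge of $[v,w]$, and we also call
it the \emph{shadow} of that edge. The shadows form a basis of clopen
sets, and they fall into $2n$ orbits under $F$.

A set $A$ \emph{divides} a set $Y$ if $Y$ has points both inside and
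outside $A$. By compactness, for fixed $v$ a clopen set divides
$\shadow^v(w)$ for only finitely many $w$.

The axis of an element $f\neq1$ has endpoints $f^+$ and $f^-$. As
$k\to\infty$, the maps $f^k$ converge to $f^+$ uniformly on compact
subsets of $\bt\setminus\{f^-\}$. The pairs $(f^+,f^-)$ are dense in
$\bt\times\bt$. Two axes with a common endpoint coincide. We put
\[\Omega_f=\bt\setminus\{f^+,f^-\}.\]

A \emph{triple} is a three-element subset $x$ of $\bt$. Its \emph{center}
$m(x)$ is the vertex common to the three geodesics joining its points.
Every vertex is the center of a triple.

\subsection{Coarse Geometry}

We use two standard facts; see \cite[III.H.1.7 and III.H.3.9]{BH99}. A
$(\lambda,\epsilon)$--quasi-isometry $\psi\colon F\to F'$ induces a
homeomorphism $\partial\psi\colon\bt\to\bt'$, which respects composition
and is unchanged by bounded perturbation of $\psi$. Moreover, there is a
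constant $c=c(\lambda,\epsilon)$ such that $\psi$ takes the vertices of
each geodesic $(\xi,\eta)$ to a set within Hausdorff distance $c$ of the
geodesic $(\partial\psi(\xi),\partial\psi(\eta))$.

A vertex within $c$ of all three sides of a tripod is within $c$ of its
center. Hence every triple $x$ satisfies
\begin{equation}\label{eq:center}
d\big(\psi(m(x)),\,m(\partial\psi(x))\big)\leq c.
\end{equation}

\subsection{Line Patterns and the Decomposition Space}

In \cite{CM11} the lines are cosets of cyclic subgroups. These lie at
uniformly bounded Hausdorff distance from the corresponding axes, so
nothing changes if we work with the axes.

Only finitely many lines of $\lines$ pass through $*$, and two distinct
lines have no common endpoint. Since $\lines$ is $F$--invariant, there
are therefore integers $b,K\geq1$ such that:
\begin{itemize}
\item each edge lies in at most $b$ lines, and
\item two distinct lines share at most $K$ edges.
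\end{itemize}

A quasi-isometry $\psi\colon F\to F'$ is \emph{pattern preserving}, for
patterns $\lines$ and $\lines'$, if it takes each line of $\lines$ to
within uniformly bounded Hausdorff distance of a line of $\lines'$, and
every line of $\lines'$ arises in this way. By the facts above, this
holds if and only if $\partial\psi$ takes the endpoint pairs of $\lines$
bijectively to those of $\lines'$.

Let $q\colon\bt\to\decomp$ be the quotient map. Each fiber of $q$ is a
single point or the endpoint pair of a line.

For any $A\subset\bt$, let $\delta A$ be the set of lines of $\lines$
with exactly one endpoint in $A$. Thus $A$ is a union of fibers of $q$ if
and only if $\delta A=\emptyset$. With $\sd$ denoting symmetric
difference, we have
\[\delta(A\sd B)=\delta A\sd\delta B,\qquad
\delta(\bt\setminus A)=\delta A,\qquad \delta(fA)=f\delta A
\quad(f\in F).\]
The size of a cut $A$ is $|\delta A|$. If $H$ is the shadow of an edge,
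then $\delta H$ is the set of lines containing that edge, so $H$ has size
at most $b$.

\section{Cuts and the Topology of the Decomposition Space}\label{sec:cuts}

\subsection{Periodic Separations}

\begin{definition}\label{def:periodic}
A \emph{periodic separation} is a pair $(f,U)$, where $1\neq f\in F$ and
$U\subset\Omega_f$, such that $U$ and $\Omega_f\setminus U$ are nonempty
and open, $fU=U$, and $\delta U=\emptyset$.
\end{definition}

We will only ever construct one by repeating a clopen set along an axis.

\begin{lemma}[Repetition]\label{lem:repeat}
Let $C$ be a cut, and suppose $fC\subsetneq C$ for some $f\in F$. Let $B$
be a nonempty, proper, clopen subset of $C\setminus fC$. If
$\delta B=Q\sd fQ$ for some finite set $Q\subset\lines$, then there is a
periodic separation.
\end{lemma}

\begin{proof}
Iterating $f$ on a point of $C\setminus\{f^-\}$ shows that $f^+\in C$.
The same argument for $f^{-1}$ and $\bt\setminus C$ shows that
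$f^-\notin C$. Consequently, the clopen sets $f^k(C\setminus fC)$,
$k\in\mathbb{Z}$, partition $\Omega_f$. Put
\[U=\bigcup_{k\in\mathbb{Z}}f^kB.\]
Then $fU=U$, and both $U$ and $\Omega_f\setminus U$ are nonempty and
open.

It remains to check that no line $l$ belongs to $\delta U$. If $l$ is the
axis of $f$, it has no endpoint in $U$. Otherwise the lines $f^{-k}l$ are
distinct, so the set $I=\{k\mid l\in f^kQ\}$ is finite. The number of
endpoints of $l$ in $U$ has the same parity as the number of $k$ for
which
\[l\in\delta(f^kB)=f^kQ\sd f^{k+1}Q.\]
These are the $k$ for which exactly one of $k$ and $k+1$ lies in $I$, and
there is an even number of them.
\end{proof}

Here are the two applications. The first rules out small cuts.

\begin{lemma}\label{lem:three}
If there is no periodic separation, then every cut has size at least
three.
\end{lemma}

\begin{proof}
Suppose $A$ is a cut with $\delta A=P\sqcup Q$, where $|P|\leq1$ and
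$|Q|\leq1$. There is an element $u\neq1$ with
\[uP=P,\qquad u^+\in A,\qquad u^-\notin A.\]
Indeed, if $P=\{l\}$, take an element that translates $l$ toward its
endpoint in $A$. If $P=\emptyset$, use the density of the pairs
$(u^+,u^-)$. After replacing $u$ by a high power, we have
$uA\subsetneq A$. In the same way choose $v$ with $vQ=Q$ and
$vA\subsetneq A$.

For $f=uv$ we have $fA\subsetneq uA\subsetneq A$. Thus $B=A\setminus uA$
is a nonempty, proper, clopen subset of $A\setminus fA$, and
\[\delta B=(P\sd Q)\sd(uP\sd uQ)=Q\sd uQ=Q\sd fQ.\]
Lemma~\ref{lem:repeat} gives a periodic separation.
\end{proof}

The second application prepares for the pigeonhole principle. Given
$A\subset\bt$ and a shadow $H$, let $Q_A(H)$ be the set of lines in
$\delta H$ that have both endpoints in $A$. The \emph{$A$--type} of $H$
is the $F$--orbit of the pair $(H,Q_A(H))$. Whatever $A$ is, the number
of $A$--types is at most
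\[N=2n\cdot2^b.\]

\begin{lemma}[Annuli]\label{lem:annulus}
Suppose there is no periodic separation. Let $A\subset\bt$, and let
$H\supsetneq H'$ be shadows of the same $A$--type. If
$A\cap(H\setminus H')$ is clopen and no line of $\delta A$ has an
endpoint in $H\setminus H'$, then $A$ does not divide $H\setminus H'$.
\end{lemma}

\begin{proof}
Choose $f$ with $fH=H'$ and $fQ_A(H)=Q_A(H')$, and put
$B=A\cap(H\setminus H')$. A line with an endpoint in $B$ is not in
$\delta A$, so it has both endpoints in $A$. A line with both endpoints
in $A$ belongs to $\delta B$ if and only if it belongs to
$\delta(H\setminus H')=\delta H\sd\delta H'$. Therefore
\[\delta B=Q_A(H)\sd Q_A(H')=Q_A(H)\sd fQ_A(H).\]
By Lemma~\ref{lem:repeat} with $C=H$, the set $B$ is empty or is all of
$H\setminus H'$.
\end{proof}

\subsection{Recognizing Cut Points and Cut Pairs}

\begin{proposition}\label{prop:cutpairs}
The decomposition space has no cut pairs if and only if there is no
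periodic separation.
\end{proposition}

\begin{proof}
Let $(f,U)$ be a periodic separation. A line ending at $f^+$ or $f^-$ is
the axis of $f$, so $\{f^+,f^-\}$ is a union of fibers of $q$. So is $U$,
and hence so is $\Omega_f\setminus U$. Thus $q(U)$ and
$q(\Omega_f\setminus U)$ are nonempty open sets that partition
$\decomp\setminus q(\{f^+,f^-\})$.

Conversely, suppose there is no periodic separation, but that
$\decomp\setminus S$ is disconnected for some $S$ with $|S|\leq2$. The
set $Z=q^{-1}(S)$ is finite, and $\bt\setminus Z=U\sqcup V$, where $U$
and $V$ are nonempty open sets with $\delta U=\delta V=\emptyset$.

Let $\xi\in Z$. Among the shadows of the edges on a ray to $\xi$,
infinitely many have the same $U$--type. Choose a sequence
$H_0\supsetneq H_1\supsetneq\cdots$ of these with $H_0\cap Z=\{\xi\}$.
For $i\geq1$ the clopen set $H_0\setminus H_i$ misses $Z$, so it meets
$U$ in a clopen set. By Lemma~\ref{lem:annulus}, $U$ does not divide it.
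These sets increase to $H_0\setminus\{\xi\}$, which therefore lies
entirely in $U$ or entirely in $V$. Add $\xi$ to $U$ or to $V$
accordingly.

Doing this for every $\xi\in Z$ partitions $\bt$ into two nonempty open
sets. Let $A$ be one of them. Every line of $\delta A$ has an endpoint in
$Z$, so it corresponds to a point of $S$. Hence $A$ is a cut of size at
most two, contrary to Lemma~\ref{lem:three}.
\end{proof}

\subsection{Thin Cuts}

\begin{definition}
A cut $A$ is \emph{thin} if there are points $\xi\in A$ and
$\eta\in\bt\setminus A$ such that no cut of smaller size divides
$\{\xi,\eta\}$. Let $\thin$ be the set of thin cuts.
\end{definition}

The set $\thin$ is invariant under $F$ and under taking complements. Any
pair of distinct points is divided by a shadow. Thus every such pair is
divided by a thin cut, and every thin cut has size at most $b$.

\begin{proposition}\label{prop:finite}
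If there is no periodic separation, then there are only finitely many
$F$--orbits of thin cuts.
\end{proposition}

\begin{proof}
Let $A$ be thin, and let $Z$ be the set of endpoints of the lines of
$\delta A$. By Lemma~\ref{lem:three}, $6\leq|Z|\leq2b$. The convex hull
of $Z$ is a tree with at least one and at most $|Z|-2$ branch points.
Call the convex hull of these branch points the \emph{core}. The branch
points subdivide the core into fewer than $2b$ segments. We claim that
each of these segments has at most $NK$ edges.

Suppose not, and let $H_0\supset H_1\supset\dots\supset H_{NK}$ be the
shadows of consecutive edges of one segment, all oriented the same way.
The segment has no branch point in its interior, so $Z$ misses
$H_0\setminus H_{NK}$. It has a branch point at each end, so each of
$H_{NK}$ and $\bt\setminus H_0$ contains at least two points of $Z$.

Two of the $N+1$ shadows $H_0,H_K,H_{2K},\dots,H_{NK}$ have the same
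$A$--type. Call them $H\supsetneq H'$. By Lemma~\ref{lem:annulus}, $A$
does not divide $H\setminus H'$. Replacing $A$ by its complement if
necessary, we have
\[A=A_1\sqcup A_2,\qquad A_1=A\cap H',\qquad A_2=A\setminus H.\]
Every line joining $H'$ to $\bt\setminus H$ contains the edges defining
$H$ and $H'$ and all edges between them. There are more than $K$ of these
edges, so there is at most one such line.

If $A_1$ were empty, then each point of $Z\cap H'$ would be joined to
$A_2$ by a line of $\delta A$, and we would have two such lines. So $A_1$
is nonempty, and by symmetry so is $A_2$. Thus $A_1$ and $A_2$ are cuts,
and at most one line joins them. By Lemma~\ref{lem:three},
\[|\delta A|\geq|\delta A_1|+|\delta A_2|-2>
\max\{|\delta A_1|,|\delta A_2|\}.\]
But any pair of points divided by $A$ is divided by $A_1$ or by $A_2$.
This contradicts thinness and proves the claim.

Now translate $A$ so that its core contains $*$. Every line of $\delta A$
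passes through a branch point, so it meets the ball of radius $2bNK$
about $*$. This leaves finitely many possibilities for $\delta A$.
Finally, $\delta A$ determines the cut $A$ up to complement. Indeed, if
$A'$ is a cut with $\delta A'=\delta A$, then $\delta(A\sd A')=\emptyset$,
so the clopen set $A\sd A'$ is $\emptyset$ or $\bt$ by
Lemma~\ref{lem:three}.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{Shearing Along a Periodic Separation}

\begin{proposition}\label{prop:shear}
If there is a periodic separation, then $\lines$ is not rigid.
\end{proposition}

\begin{proof}
Let $(f,U)$ be a periodic separation, let $\alpha$ be the axis of $f$,
and let $\tau$ be its translation length. For a vertex $w\notin\alpha$
put $H(w)=\shadow^v(w)$, where $v$ is the vertex of $\alpha$ closest to
$w$. The points of $\bt$ whose projection to $\alpha$ lies in a given
finite segment form a compact open subset of $\Omega_f$, which meets $U$
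in a clopen set. Since $fU=U$, it follows that there is an $s\geq0$ such
that $U$ does not divide $H(w)$ whenever $d(w,\alpha)>s$.

Let $Y$ be the set of vertices $w$ with $d(w,\alpha)>s$ and
$H(w)\subset U$. As $fY=Y$, we can define a bijection of $F$ by
\[\sigma(w)=\begin{cases}fw&\text{if }w\in Y,\\
w&\text{if }w\notin Y.\end{cases}\]
If $y\in Y$ is adjacent to $z\notin Y$, then $d(z,\alpha)\leq s$, so
$d(f^{\pm1}y,z)\leq1+2s+\tau$. All other adjacent pairs remain adjacent
under $\sigma^{\pm1}$. Thus $\sigma$ is bi-Lipschitz. The map
$\partial\sigma$ equals $f$ on $U$ and is the identity elsewhere. Every
line has both endpoints in $U$ or neither, so $\partial\sigma$ permutes
the endpoint pairs. Hence $\sigma\in\QI(F,\lines)$.

Suppose that $X$, $\phi$ and $\rho$ witness rigidity, and let $\bar\phi$
be a coarse inverse of $\phi$. The maps
$\psi_k=\bar\phi\circ\rho(\sigma^k)\circ\phi$ are quasi-isometries of $F$
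with constants $(\lambda,\epsilon)$ independent of $k$. Each $\psi_k$ is
a bounded distance from $\sigma^k$, so
$\partial\psi_k=(\partial\sigma)^k$. Choose triples $x\subset U$ and
$y\subset\Omega_f\setminus U$. Then $\partial\psi_k(x)=f^kx$ and
$\partial\psi_k(y)=y$, and \eqref{eq:center} gives
\[d\big(f^km(x),m(y)\big)\leq
\lambda\,d\big(m(x),m(y)\big)+\epsilon+2c(\lambda,\epsilon)\]
for every $k$. This is absurd, because the left side is unbounded.
\end{proof}

\subsection{Rigidity from Thin Cuts}

Assume from now until the proof of the Main Theorem that there are only
finitely many $F$--orbits of thin cuts.

\subsubsection{Constructing the Space}

A triple \emph{votes for} a cut if at least two of its points lie in the
cut, and otherwise it \emph{votes against} it. For triples $x$ and $y$
put
\[d_X(x,y)=\#\{A\in\thin\mid x\text{ votes for }A\text{ and }
y\text{ votes against }A\}.\]
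This function satisfies the triangle inequality, and it is symmetric
because $\thin$ is closed under complements. We show next that it is
finite. Let $X$ be the metric space obtained from the set of triples by
identifying those at distance zero.

\subsubsection{Estimates on the Metric}

Fix an integer $r\geq0$. For a vertex $v$, let $\thin_v$ be the set of
thin cuts that divide no $\shadow^v(w)$ with $d(v,w)>r$. Each of these
cuts is a union of shadows $\shadow^v(w)$ with $d(v,w)=r+1$, so $\thin_v$
is finite. Also $g\thin_v=\thin_{gv}$ for $g\in F$. Any finite set of
thin cuts lies in $\thin_*$ once $r$ is large. We may therefore choose
$r$ so that:
\begin{enumerate}
\item[(a)] Every thin cut belongs to some $\thin_v$.
\item[(b)] If the geodesic $(\xi,\eta)$ passes through $v$, then some
$A\in\thin_v$ contains $\xi$ but not $\eta$.
\end{enumerate}
For (a), put a representative of each orbit into $\thin_*$. For (b), it
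suffices to consider $v=*$. The pairs $(\xi,\eta)$ whose geodesic passes
through $*$ form a compact set. It is covered by the open sets
$A\times(\bt\setminus A)$ with $A\in\thin$, and hence by finitely many of
them. Put these finitely many cuts into $\thin_*$ as well.

Let $M$ be $|\thin_*|$ times the number of vertices in a closed ball of
radius $r$.

\begin{lemma}\label{lem:estimate}
Let $x$ and $y$ be triples, and let $t=d(m(x),m(y))$. Then
\[\Big\lfloor\frac{t}{2r+2}\Big\rfloor\leq d_X(x,y)\leq M(t+1).\]
\end{lemma}

\begin{proof}
If $z$ is a triple and $v\neq m(z)$, then at least two points of $z$ lie
in $\shadow^v(m(z))$. So, for $A\in\thin_v$ and $d(v,m(z))>r$, the triple
$z$ votes for $A$ if that shadow is contained in $A$, and against $A$ if
it is disjoint from $A$. One of these alternatives always holds.

Suppose $A\in\thin_v$, and let $w$ be the vertex of $[m(x),m(y)]$ closest
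to $v$. If $d(v,w)>r$, then $A$ does not divide $\shadow^v(w)$. That set
contains both $\shadow^v(m(x))$ and $\shadow^v(m(y))$, so $x$ and $y$
vote alike on $A$. Hence, by (a), every thin cut on which they disagree
lies in some $\thin_v$ with $v$ within $r$ of $[m(x),m(y)]$. This gives
the upper bound.

For the lower bound, put $k=\lfloor t/(2r+2)\rfloor$. Extend
$[m(x),m(y)]$ to a geodesic $(\xi,\eta)$, with $\xi$ on the side of
$m(x)$. For $0\leq j\leq2k$, let $v_j$ be the vertex of $[m(x),m(y)]$ at
distance $j(r+1)$ from $m(x)$. For each odd $j$, use (b) to choose
$A_j\in\thin_{v_j}$ containing $\xi$ but not $\eta$. By the first
paragraph, a triple with center on $(\xi,v_{j-1}]$ votes for $A_j$, and a
triple with center on $[v_{j+1},\eta)$ votes against $A_j$. So $x$ votes
for all $k$ of these cuts and $y$ votes against them all. The cuts are
distinct: if $i<j$ are odd, a triple centered at $v_{i+1}$ votes against
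$A_i$ and for $A_j$.
\end{proof}

Fix a triple $x_0$ with center $*$, and define $\phi\colon F\to X$ by
$\phi(g)=gx_0$. Since $m(gx_0)=g$, Lemma~\ref{lem:estimate} shows that
$\phi$ is a quasi-isometric embedding, and that each triple $x$ is within
$M$ of $\phi(m(x))$. Thus $\phi$ is a quasi-isometry.

\subsubsection{The Rigidity Theorem}

The following corresponds to \cite[Theorem~5.5]{CM11}.

\begin{theorem}\label{thm:rigidity}
For $i=1,2$, let $\lines_i$ be a line pattern in $F_i$ with finitely many
orbits of thin cuts, and let $\phi_i\colon F_i\to X_i$ be as above. Every
pattern preserving quasi-isometry $\psi\colon F_1\to F_2$ induces an
isometry $\psi_*\colon X_1\to X_2$ such that $\psi_*\circ\phi_1$ is a
bounded distance from $\phi_2\circ\psi$. The assignment
$\psi\mapsto\psi_*$ respects composition and is unchanged by bounded
perturbation of $\psi$.
\end{theorem}

\begin{proof}
The homeomorphism $\partial\psi$ matches up the endpoint pairs of the two
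patterns. It therefore induces a size preserving bijection of cuts, and
hence a bijection of thin cuts. It also induces a bijection of triples
that respects voting. So $\psi_*(x)=\partial\psi(x)$ defines an isometry,
and the last assertion follows from the corresponding properties of
$\partial\psi$.

For $g\in F_1$, the triple $\phi_2(\psi(g))$ has center $\psi(g)$. By
\eqref{eq:center}, the triple $\partial\psi(\phi_1(g))$ has center within
$c$ of $\psi(g)$. By Lemma~\ref{lem:estimate}, their distance in $X_2$ is
bounded independently of $g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\lines$ is rigid, then there is no periodic separation by
Proposition~\ref{prop:shear}, so $\decomp$ has no cut pairs by
Proposition~\ref{prop:cutpairs}.

If $\decomp$ has no cut pairs, then there is no periodic separation by
Proposition~\ref{prop:cutpairs}, so there are finitely many orbits of
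thin cuts by Proposition~\ref{prop:finite}. Theorem~\ref{thm:rigidity},
with both patterns equal to $\lines$, gives the required action
$\rho(\psi)=\psi_*$.
\end{proof}

\begin{remark}
The space $X$ may be replaced by a locally finite graph. The proof of
Lemma~\ref{lem:estimate} shows that the triples with a given center agree
on all thin cuts outside a fixed set of at most $M$. They therefore give
at most $2^M$ points of $X$. Together with the lower bound, this shows
that balls in $X$ are finite and that $F$ acts properly with finitely
many orbits.

Join two points of $X$ by an edge when their distance is at most $2M$.
Triples with equal or adjacent centers then give equal or adjacent
vertices. So the graph is connected, and the graph distance from $x$ to
$y$ lies between $d_X(x,y)/2M$ and $d(m(x),m(y))+1$. Thus $\phi$ is still
a quasi-isometry, and every isometry of $X$ is an automorphism of the
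graph.
\end{remark}

\section{Examples}

\subsection{A Letter That Occurs at Most Twice}

Suppose that some basis element and its inverse occur at most twice in
total in the cyclically reduced words generating $\lines$. An edge with
that label lies in at most two lines, so its shadow is a cut of size at
most two. By Lemma~\ref{lem:three} and Proposition~\ref{prop:shear}, the
pattern is not rigid. This applies to the pattern generated by the
commutator of a basis of the free group of rank two.

\subsection{Every Turn Lies in One Line}

Suppose that each segment of length two in $\tree$ lies in exactly one
line. In rank two this holds for the pattern generated by the two basis
elements and their commutator. Every shadow then has size $2n-1$. We
repeat a count from \cite[Section~6.2]{CM11} to show that all other cuts
are larger.

Let $A$ be a cut that is not a shadow. Choose a minimal nonempty finite
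subtree $Y$ such that $A$ divides none of the shadows of the edges
leaving $Y$. If $Y$ is a vertex, then $A$ is a union of $k$ of these
shadows with $2\leq k\leq2n-2$, and $|\delta A|=k(2n-k)\geq4n-4$.
Otherwise $Y$ has at least two leaves. By minimality, $A$ contains some
but not all of the $2n-1$ outgoing shadows at each leaf. So at least
$2n-2$ lines of $\delta A$ meet $Y$ in that leaf alone, and again
$|\delta A|\geq4n-4$.

Since $4n-4>2n-1$, the thin cuts are exactly the shadows, and the pattern
is rigid. A triple votes for the shadow of an edge precisely when the
edge points toward its center. Hence $d_X(x,y)=d(m(x),m(y))$, and $X$ is
the vertex set of $\tree$ with its usual metric.

\end{document}
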